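\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title{A short proof of local H\"older regularity for signed solutions\\
to nonlocal Trudinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

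\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Adimurthi's theorem that bounded weak solutions of
\[
\partial_t(|u|^{p-2}u)+\mathrm{P.V.}\int_{\RR^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy=0
\]
are locally H\"older continuous. Here $u$ may change sign, $1<p<\infty$, $0<s<1$,
and $K$ is a symmetric measurable kernel comparable to $|x-y|^{-n-sp}$. The proof
consists of one energy estimate, one De Giorgi iteration and one induction over
scales. It does not distinguish $p<2$ from $p>2$, nor solutions near zero from
solutions away from zero. The main device is a time cut-off built from the measure
of a level set of the solution. The same proof applies when the time derivative
acts on $|u|^{q-1}u$, for any $q>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p\in(1,\infty)$, $s\in(0,1)$ and $J(z):=|z|^{p-2}z$. The subject of this
article is the nonlocal Trudinger equation
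\begin{equation}\label{maineq}
\partial_tJ(u)+\cL u=0,\qquad
\cL u(x,t):=\mathrm{P.V.}\int_{\RR^n}J\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy .
\end{equation}
The kernel is measurable and, for some $\Lambda\ge1$, satisfies almost everywhere
\begin{equation}\label{kernel}
\frac{1-s}{\Lambda|x-y|^{n+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{(1-s)\Lambda}{|x-y|^{n+sp}} .
\end{equation}
Our aim is a simple proof of the following result. The notation is explained in
Sections \ref{sec:not}--\ref{sec:def}.

\begin{theorem}\label{main}
Every locally bounded weak solution $u$ of \eqref{maineq} in $\Omega_T$, of
arbitrary sign, has a locally H\"older continuous representative. There are $C>1$
and $\alpha\in(0,1)$, depending only on $n,p,s,\Lambda$, with the following
property. If $z_o=(x_o,t_o)\in\Omega_T$ and $Q_R(z_o)\subset\Omega_T$, then
\[
|u(x,t)-u(x_o,t_o)|\le C\,\frac{L}{R^\alpha}
\Big(\max\big\{|x-x_o|,|t-t_o|^{\frac1{sp}}\big\}\Big)^{\alpha}
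\qquad\text{for all }(x,t)\in Q_R(z_o),
\]
where $L:=\|u\|_{L^\infty(Q_R(z_o))}+\tail(u;Q_R(z_o))$.
\end{theorem}

With $8R$ in place of $R$ this gives \cite[Theorem 1.1]{Adi}, where the quantity
$L$ is at least as large as ours. The proof uses very little about the function
under the time derivative, and it is easiest to carry it out for
\begin{equation}\label{geneq}
\partial_tb(u)+\cL u=0,
\end{equation}
with $b$ \emph{admissible} in the sense of Definition \ref{def:adm}. Every power
$b(z)=|z|^{q-1}z$, $q>0$, is admissible.

\begin{theorem}\label{general}
Let $b$ be admissible with constants $\Gamma,N$. Every locally bounded weak
solution $u$ of \eqref{geneq} in $\Omega_T$ has a locally H\"older continuous
representative. If $Q_{R,S}(z_o)\subset\Omega_T$ and $L>0$ satisfy
\[
\|u\|_{L^\infty(Q_{R,S}(z_o))}+\tail(u;Q_{R,S}(z_o))\le L
\qquad\text{and}\qquad
S=\frac{b(L)-b(-L)}{2L^{p-1}}\,R^{sp},
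\]
then, with $C>1$ and $\alpha\in(0,1)$ depending only on $n,p,s,\Lambda,\Gamma,N$,
\begin{equation}\label{genest}
\essosc_{Q_{\varrho R,\,\varrho^{sp}S}(z_o)}u\le CL\varrho^\alpha
\qquad\text{for all }\varrho\in(0,1].
\end{equation}
\end{theorem}

\subsection{Earlier work on the problem}

For the local Trudinger equation, H\"older continuity was proved in \cite{KSU,KLSU}
for nonnegative solutions, and by B\"ogelein, Duzaar and Liao \cite{BDL} for signed
ones. De Giorgi's method was adapted to linear nonlocal parabolic equations by
Caffarelli, Chan and Vasseur \cite{CCV}, and to the fractional $p$-Laplacian in
\cite{DKP,Coz}. The equation $\partial_tu+\cL u=0$ was treated by Adimurthi,
Prasad and Tewary \cite{APT} and by Liao \cite{Liao}. Adimurthi \cite{Adi} obtained
the H\"older estimate for \eqref{maineq} by combining these methods. For Harnack
estimates for \eqref{maineq} and the related De Giorgi classes, see Prasad
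\cite{Pra} and Ciani and Nakamura \cite{CN1,CN2}.

For $b(z)=|z|^{q-1}z$, H\"older estimates have been obtained one range at a time.
The case $p=2$ is in \cite{PQR,KLP}, and the case $p>2$, $q<p-1$ is in \cite{Li}.
Parts of the mixed ranges are covered by Adimurthi and Modasiya \cite{AM} and by
Savchenko, Skrypnik and Yevgenieva \cite{SSY}. The last paper assumes $sp+n(p-2)>0$
when $q<p-1<1$, and $sqp+n(p-q-1)>0$ when $q>p-1>1$. Theorem \ref{general} needs no
such restriction. On the other hand, \cite{SSY} also gives a modulus of continuity
for tails that are only integrable in time, which we do not consider.

\subsection{On intrinsic scaling and nonlocal positivity}

In DiBenedetto's intrinsic scaling \cite{DiB}, the height of a cylinder is fitted
to the range of values under study. For \eqref{maineq}, a thin layer of values at
the bottom of the range of $u$ and one at the top may call for very different
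heights, depending on where zero lies. Following \cite{BDL}, the proof in
\cite{Adi} therefore separates the cases ``near zero'' and ``away from zero''. Each
is divided into $p>2$ and $p\le2$, with further alternatives when $p>2$. The cases
rest on lemmas that propagate measure in time, shrink it, and turn small measure
into a pointwise bound.

Nonlocal equations allow a more direct route, because the set where $u$ is large
acts as a source on the set where $u$ is small. In energy estimates this is the
``good term'' of \cite{CCV,Coz}. For viscosity solutions, Silvestre
\cite[Lemma 5.1]{Sil11} exploited it through a barrier whose height solves an
ordinary differential equation driven by the measure of a level set. The closest
result to our Proposition \ref{prop:pos} that we know is
\cite[Lemma 3.2]{CDS}, by Cassanello, De Filippis and Stanko, who credit their
approach to work of Liao. They bound nonnegative supersolutions of
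$\partial_tu^q+\cL u=0$ from below by a single De Giorgi iteration on a short time
interval, with levels that rise at a speed paid for by the good term. Thus neither
accumulating the good term in time nor using a short time as the small parameter
originates here.

\subsection{Our approach}

To reduce the oscillation of a signed solution, one must push it away from an
arbitrary level, at either end of its range, in one and the same cylinder. We do
this as follows.

\begin{enumerate}[(i)]
\item We work with the class \eqref{geneq}. Unlike \eqref{maineq} alone, it is
invariant under all affine changes of $u$, so the level zero plays no role.

\item We keep the levels fixed in time and put the accumulated measure into the
\emph{cut-off}. Let $a(t)$ be the fraction of the ball on which the solution is
large at time $t$. Our time cut-off is a power of $(\int^ta-k)_+$. Its derivative
carries the same factor $a(t)$ as the good term, so the good term absorbs it up to
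a harmless error. No derivative of $b$ appears, and the De Giorgi iteration
converges with no assumption of small measure.

\item We fix the cylinder first. Only after seeing which end of the range can be
improved do we choose the thickness of the layer at that end. The intermediate
value theorem provides a thickness that fits the cylinder.
\end{enumerate}

Points (ii) and (iii) are the contribution of this article. They remove the case
distinctions described above, the propagation and shrinking lemmas, and the change
of unknown $u\mapsto u^{p-1}$ with its separate regularity theory. The other
ingredients are known. Rescaling the nonlinearity along with the solution appears
in \cite{PQR}, and truncation by a function of $x$ in \cite{CCV}. The time
derivative is handled as by Alt and Luckhaus \cite{AL}, and the tail in the final
induction as in \cite{Sil06,Coz,Adi}. The only result we quote without proof is the
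fractional Sobolev embedding.

\begin{remark}
As in \cite{Adi}, local boundedness is a hypothesis and the constants depend on
$s$. The argument is purely nonlocal and gives nothing in the limit $s\to1$.
\end{remark}

\subsection{Notations}\label{sec:not}

\begin{enumerate}[label=(\textbf{N\arabic*}),leftmargin=*]
\item $\Omega\subset\RR^n$ is open and $\Omega_T:=\Omega\times(0,T)$.
\item $Q_{r,S}(z_o):=B_r(x_o)\times(t_o-S,t_o)$ and $Q_r(z_o):=Q_{r,r^{sp}}(z_o)$.
We omit $z_o$ when it is the origin. In particular, $Q_1=B_1\times(-1,0)$.
\item $z_\pm:=\max\{\pm z,0\}$, and $|E|$ is the Lebesgue measure of $E$. The
letter $I$ denotes a compact interval of positive length. For continuous increasing
$b$ and $I=[z_1,z_2]$ we have $|b(I)|=b(z_2)-b(z_1)$.
\item The \emph{data} are $n,p,s,\Lambda$ and the constants $\Gamma,N$ of
Definition \ref{def:adm}. The positive constants $c,C$ depend only on the data and
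may vary between occurrences.
\end{enumerate}

\subsection{Function spaces}

The space $W^{s,p}(\Omega)$ consists of those $w\in L^p(\Omega)$ for which
\[
[w]_{W^{s,p}(\Omega)}^p:=\iint_{\Omega\times\Omega}\frac{|w(x)-w(y)|^p}{|x-y|^{n+sp}}\,dx\,dy<\infty .
\]
The space $L^{p-1}_{sp}(\RR^n)$ consists of the measurable $w$ with
$\int_{\RR^n}|w|^{p-1}(1+|y|)^{-n-sp}\,dy<\infty$. We put
\[
\tail(u;Q_{r,S}(z_o)):=\esssup_{t_o-S<t<t_o}
\bigg(r^{sp}\int_{\RR^n\setminus B_r(x_o)}\frac{|u(y,t)|^{p-1}}{|y-x_o|^{n+sp}}\,dy\bigg)^{\frac1{p-1}} .
\]

\subsection{Definitions}\label{sec:def}

\begin{definition}\label{def:adm}
A continuous, strictly increasing function $b:\RR\to\RR$ is \emph{admissible}, with
constants $\Gamma,N\ge1$, if
\begin{equation}\label{adm}
\Gamma^{-1}\ve^{N}\le\frac{|b(I')|}{|b(I)|}\le\Gamma\ve^{1/N}
\qquad\text{whenever }I'\subset I\text{ and }|I'|=\ve|I| .
\end{equation}
\end{definition}

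The form associated with $\cL$ at time $t$ is
\[
\cE_t(u,\varphi):=\frac12\iint_{\RR^n\times\RR^n}J\big(u(x,t)-u(y,t)\big)
\big(\varphi(x,t)-\varphi(y,t)\big)K(x,y,t)\,dx\,dy .
\]

\begin{definition}\label{def:sol}
Let $U=\Omega\times(t_1,t_2)$. A \emph{locally bounded weak solution} (briefly, a
\emph{solution}) of \eqref{geneq} in $U$ is a function
\[
u\in L^\infty_{\rm loc}(U)\cap L^p_{\rm loc}\big(t_1,t_2;W^{s,p}_{\rm loc}(\Omega)\big)
\cap L^\infty_{\rm loc}\big(t_1,t_2;L^{p-1}_{sp}(\RR^n)\big)
\]
such that
\begin{equation}\label{weak}
\int_{t_1}^{t_2}\cE_t(u,\varphi)\,dt=\iint_Ub(u)\,\partial_t\varphi\,dx\,dt
\end{equation}
for every $\varphi\in L^p(t_1,t_2;W^{s,p}(\RR^n))$ with compact support in $U$ and
$\partial_t\varphi\in L^\infty(U)$.
\end{definition}

These test functions are among those allowed in \cite{Adi}, so the solutions
considered there are covered. (The factor $\frac12$ is omitted there, which amounts
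to doubling $K$.) For $\varphi$ supported in a fixed compact subset of $U$, the
left side of \eqref{weak} is continuous in the norm of
$L^p(t_1,t_2;W^{s,p}(\RR^n))$. This follows from H\"older's inequality when $x$ and
$y$ are both near the support, and from the tail condition otherwise.

\subsection{Auxiliary results}

\begin{lemma}[{\cite[Theorems 6.7, 6.10 and 8.2]{DPV}}]\label{lem:sob}
There are $\kappa>1$ and $C$, depending only on $n,p,s$, such that
$\|w\|^p_{L^{\kappa p}(B_1)}\le C\big([w]^p_{W^{s,p}(B_1)}+\|w\|^p_{L^p(B_1)}\big)$
for all $w\in W^{s,p}(B_1)$.
\end{lemma}

\begin{lemma}\label{lem:power}
For $q>0$, the function $b(z)=|z|^{q-1}z$ is admissible with $N=\max\{q,1/q\}$ and
$\Gamma=\Gamma(q)$.
\end{lemma}

\begin{proof}
Write $\|I\|:=\max_{z\in I}|z|$. Then $|b(I)|$ is comparable to $|I|\,\|I\|^{q-1}$,
with constants depending on $q$. Indeed, by homogeneity and oddness it suffices to
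take $I=[z,1]$ with $-1\le z<1$, and $(1-b(z))/(1-z)$ extends to a positive
continuous function on $[-1,1]$. The ratio in \eqref{adm} is therefore comparable
to $\ve(\|I'\|/\|I\|)^{q-1}$. Since $\ve|I|=|I'|\le2\|I'\|$, we have
\[
\|I'\|\le\|I\|\le\|I'\|+|I|\le3\|I'\|/\ve .
\]
So, up to constants, the ratio lies between $\ve$ and $\ve^q$.
\end{proof}

\begin{lemma}\label{lem:alg}
For $D,e\ge0$ we have $J(D-e)D\ge2^{1-p}D^p-4e^p$.
\end{lemma}

\begin{proof}
If $D\ge2e$, then $J(D-e)\ge(D/2)^{p-1}$. If $D<2e$, the left side is at least
$-2e^p$ and the right side is at most $-2e^p$.
\end{proof}

\section{Preliminary estimates}

From now on $b$ is admissible.

\subsection{Change of variables}

Let $u$ solve \eqref{geneq} in $Q_{r,S}$, and let $\mu\in\RR$ and $\ell\neq0$. Put
\begin{equation}\label{scaling}
v(x,t):=\frac{u(rx,St)-\mu}{\ell},\qquad
\tilde b(z):=\frac{r^{sp}}{S\,J(\ell)}\,b(\mu+\ell z).
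\end{equation}
Substitution in \eqref{weak} shows that $v$ solves \eqref{geneq} in $Q_1$, with
$\tilde b$ in place of $b$ and with the kernel $r^{n+sp}K(rx,ry,St)$. This kernel
satisfies \eqref{kernel}. For either sign of $\ell$, the function $\tilde b$ is
increasing and satisfies \eqref{adm} with the same $\Gamma,N$. Hence the data do
not change.

\subsection{Testing with a truncation}

\begin{lemma}\label{lem:test}
Let $v$ solve \eqref{geneq} in $Q_1$, with $v\ge0$ in $Q_1$. Let $\psi$ be
Lipschitz on $B_1$, with $\psi\le0$ on $B_1\setminus B_{1/2}$. In $Q_1$ define
\[
w(x,t):=\big(\psi(x)-v(x,t)\big)_+,\qquad
G(x,t):=\int_{v(x,t)}^\infty(\psi(x)-z)_+\,db(z),
\]
and set $w:=0$ for $x\notin B_1$. Let $\chi\ge0$ be Lipschitz on $[-1,0]$ and
vanish near $-1$. Then, for a.e.\ $\tau\in(-1,0)$,
\[
\chi(\tau)\int_{B_1}G(x,\tau)\,dx-\int_{-1}^\tau\chi\,\cE_t(v,w)\,dt
\le\int_{-1}^\tau\!\int_{B_1}\chi'G\,dx\,dt .
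\]
\end{lemma}

\begin{proof}
The functions $w$ and $G$ are bounded and vanish for $x\notin B_{1/2}$, and
$w\in L^p_{\rm loc}(-1,0;W^{s,p}(\RR^n))$. Suppose first that $\chi$ also vanishes
near $0$. We suppress the variable $x$. Since $z\mapsto(\psi-z)_+$ is
nonincreasing,
\[
G(t)-G(t-h)=\int_{v(t)}^{v(t-h)}(\psi-z)_+\,db(z)\le w(t)\big[b(v(t-h))-b(v(t))\big],
\]
whichever of $v(t)$ and $v(t-h)$ is larger. For small $h>0$, use
$\varphi_h(t):=\frac1h\int_t^{t+h}\chi w\,dt'$ in \eqref{weak}. Shifting the time
variable twice, we get
\begin{align*}
\int\cE_t(v,\varphi_h)\,dt
&=\iint\chi(t)w(t)\,\frac{b(v(t-h))-b(v(t))}h\,dx\,dt\\
&\ge\iint\chi(t)\,\frac{G(t)-G(t-h)}h\,dx\,dt
=-\iint\frac{\chi(t+h)-\chi(t)}h\,G(t)\,dx\,dt .
\end{align*}
As $h\to0$, $\varphi_h\to\chi w$ in $L^p(-1,0;W^{s,p}(\RR^n))$. Hence
$-\int\chi\,\cE_t(v,w)\,dt\le\iint\chi'G\,dx\,dt$. For general $\chi$, apply this
inequality to $\chi(t)\min\{1,j(\tau-t)_+\}$ and let $j\to\infty$, where $\tau$ is
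a Lebesgue point of $t\mapsto\int_{B_1}G\,dx$.
\end{proof}

\section{Expansion of positivity}

Fix the exponents
\begin{equation}\label{exponents}
\sigma:=\tfrac12\min\{1/N,\,p-1\},\qquad m:=\frac{p-1}\sigma\ge2 .
\end{equation}
This section is devoted to the following proposition.

\begin{proposition}\label{prop:pos}
There is $\ve_o\in(0,\frac14]$, depending only on the data, with the following
property. Let $0<\ve\le\ve_o$ and suppose that
\begin{equation}\label{theta}
\theta:=b(1)-b(0)=\ve^{\sigma+1-p}.
\end{equation}
Let $v$ be a solution of \eqref{geneq} in $Q_1$ such that
\begin{equation}\label{hyp}
v\ge0\ \text{ in }Q_1,\qquad\tail(v_-;Q_1)\le1,\qquad
\big|\{v\ge\tfrac1{2\ve}\}\cap Q_1\big|\ge\tfrac12|Q_1| .
\end{equation}
Then $v\ge\frac12$ a.e.\ in $B_{1/4}\times(-\frac14,0)$.
\end{proposition}

In the rest of the section we assume \eqref{theta} and \eqref{hyp} for some
$\ve\in(0,\frac14]$. Define
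\[
H(t):=\{y\in B_1:v(y,t)\ge\tfrac1{2\ve}\},\qquad
a(t):=\frac{|H(t)|}{|B_1|},\qquad A(t):=\int_{-1}^ta(t')\,dt' .
\]
Then $0\le a\le1$ and $A(0)\ge\frac12$. We shall show that the function
\[
f(x,t):=\min\big\{A(t),\ 1-4|x|^2-v(x,t)\big\},\qquad(x,t)\in Q_1,
\]
is at most $\frac14$ when $\ve$ is small.

\subsection{Energy estimate}

The point of the next lemma is that the large number $\theta$ appears only on the
left.

\begin{lemma}\label{lem:energy}
For $k\in(0,1)$, let $w:=(1-4|x|^2-v-k)_+$ in $Q_1$ and $\zeta(t):=(A(t)-k)_+$.
Then
\[
\theta\esssup_{-1<t<0}\ \zeta(t)^m\!\int_{B_1}w(x,t)^{N+1}\,dx
+\int_{-1}^0\zeta(t)^m\,\|w(\cdot,t)\|^p_{L^{\kappa p}(B_1)}\,dt\le C\,|\{f>k\}| .
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:test} with $\psi(x):=1-k-4|x|^2$. Note that
$0\le w,\zeta\le1$ and $\{f>k\}=\{w>0,\ \zeta>0\}$. Wherever $w>0$, we have
$x\in B_{1/2}$ and $0\le v<\psi<1$.

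\medskip\noindent\textbf{Step 1: The nonlocal term.}
Fix $t$ and omit it from the notation. Put $D:=w(x)-w(y)$ and
$P:=J(v(y)-v(x))\,D$. By symmetry,
\[
-\cE_t(v,w)=\iint_{\{D>0\}}P\,K\,dx\,dy .
\]
Suppose $D>0$. Then $w(x)>0$, so $v(x)=\psi(x)-w(x)$.

Let $y\in B_1$. Since $v(y)\ge\psi(y)-w(y)$, we have $v(y)-v(x)\ge D-8|x-y|$, and
Lemma \ref{lem:alg} gives $P\ge2^{1-p}D^p-C|x-y|^p$. If moreover $y\in H(t)$, then
$w(y)=0$ and $v(y)-v(x)\ge\frac1{2\ve}-1\ge\frac1{4\ve}$, so that also
$P\ge(4\ve)^{1-p}w(x)$. Averaging the two bounds when both apply, we obtain
\[
P\ge cD^p+c\,\ve^{1-p}w(x)\one_{H(t)}(y)-C|x-y|^p\qquad\text{for }y\in B_1 .
\]
Here $K\ge c$, because $|x-y|\le2$, and $\int_{B_1}|x-y|^pK\,dy\le C$, because
$s<1$.

Now let $y\notin B_1$. Then $P\ge-(1+v_-(y))^{p-1}$ and $K\le C|y|^{-n-sp}$. The
tail bound in \eqref{hyp} gives $\int_{\RR^n\setminus B_1}PK\,dy\ge-C$.

Integrating these bounds over $\{D>0\}$ yields
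\[
-\cE_t(v,w)\ge c\,[w]^p_{W^{s,p}(B_1)}+c\,\ve^{1-p}a(t)\int_{B_1}w\,dx-C|\{w(\cdot,t)>0\}| .
\]
Since $\|w\|_{L^p(B_1)}^p\le|\{w(\cdot,t)>0\}|$, Lemma \ref{lem:sob} turns this into
\begin{equation}\label{space}
-\cE_t(v,w)\ge c\,\|w\|^p_{L^{\kappa p}(B_1)}+c\,\ve^{1-p}a(t)\int_{B_1}w\,dx-C|\{w(\cdot,t)>0\}| .
\end{equation}

\medskip\noindent\textbf{Step 2: The time term.}
Where $w>0$, the interval $[v,v+w]$ lies in $[0,1]$. By \eqref{adm},
\begin{equation}\label{Gbounds}
\Gamma^{-1}\theta\,(w/2)^{N+1}\le\tfrac w2\,\big[b(v+\tfrac w2)-b(v)\big]\le G\le\theta w .
\end{equation}
The function $\chi:=\zeta^m$ is Lipschitz, vanishes near $t=-1$, and satisfies
$\chi'=m\zeta^{m-1}a$ a.e. Inserting \eqref{space} and \eqref{Gbounds} in Lemma
\ref{lem:test}, we find for a.e.\ $\tau$ that
\begin{multline*}
c\,\theta\,\zeta(\tau)^m\int_{B_1}w(x,\tau)^{N+1}\,dx
+c\int_{-1}^\tau\zeta^m\|w\|^p_{L^{\kappa p}(B_1)}\,dt\\
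\le C|\{f>k\}|+\int_{-1}^\tau\!\int_{B_1}
\big[m\theta\zeta^{m-1}-c\,\ve^{1-p}\zeta^m\big]\,a\,w\,dx\,dt .
\end{multline*}
By \eqref{exponents} and \eqref{theta}, $\theta=\ve^{-\sigma(m-1)}$ and
$\ve^{1-p}=\ve^{-\sigma m}$. The square bracket therefore equals
\[
m\xi^{m-1}-c\,\xi^m,\qquad\text{where }\xi:=\ve^{-\sigma}\zeta\ge0 .
\]
This is bounded above by a constant depending only on $m$ and $c$, and it vanishes
where $\zeta=0$. As $0\le aw\le\one_{\{w>0\}}$, the last integral is at most
$C|\{f>k\}|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pos}}

For $j\ge0$ let $k_j:=\frac14-2^{-j-3}$ and $d_j:=k_{j+1}-k_j=2^{-j-4}$, and put
\[
y_j(t):=|\{x\in B_1:f(x,t)>k_j\}|,\qquad Y_j:=\int_{-1}^0y_j\,dt=|\{f>k_j\}| .
\]
Apply Lemma \ref{lem:energy} with $k=k_j$. On $\{f>k_{j+1}\}$ both $w$ and $\zeta$
exceed $d_j$. Hence
\[
\esssup_{-1<t<0}y_{j+1}(t)\le C\theta^{-1}d_j^{-m-N-1}\,Y_j,
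\qquad
\int_{-1}^0y_{j+1}^{1/\kappa}\,dt\le Cd_j^{-m-p}\,Y_j .
\]
With $\gamma:=1-1/\kappa>0$, it follows that
\[
Y_{j+1}\le\Big(\esssup_{-1<t<0}y_{j+1}\Big)^{\gamma}\int_{-1}^0y_{j+1}^{1/\kappa}\,dt
\le C_1\theta^{-\gamma}M^jY_j^{1+\gamma},
\]
where $C_1,M>1$ depend only on the data. Since $\theta=\ve^{-\sigma(m-1)}$, we can
choose $\ve_o$ so that $C_1\theta^{-\gamma}|Q_1|^\gamma\le M^{-1/\gamma}$ for all
$\ve\le\ve_o$. Starting from the trivial bound $Y_0\le|Q_1|$, induction then gives
$Y_j\le M^{-j/\gamma}|Q_1|$. Thus $f\le\frac14$ a.e.\ in $Q_1$.

For $t>-\frac14$ we have $A(t)\ge A(0)-|t|>\frac14$. At these times $f\le\frac14$
forces $v\ge\frac34-4|x|^2$, which is at least $\frac12$ in $B_{1/4}$. \qed

\section{Reduction of oscillation}

With $\ve_o$ from Proposition \ref{prop:pos}, set
\[
\delta:=\ve_o^N/\Gamma\le\tfrac14,\qquad\eta:=\tfrac12(\delta/\Gamma)^{1/\sigma}.
\]

\begin{proposition}\label{prop:osc}
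Let $I$ be an interval of length $\omega$, let $r>0$, and put
$S:=\delta\,r^{sp}\omega^{1-p}|b(I)|$. Let $u$ be a solution of \eqref{geneq} in
$Q_{r,S}$ such that
\[
u\in I\ \text{ a.e.\ in }Q_{r,S}\qquad\text{and}\qquad
\tail\big(\dist(u,I);Q_{r,S}\big)\le\eta\omega .
\]
Then there is an interval $I'\subset I$ of length $(1-\eta)\omega$ such that
$u\in I'$ a.e.\ in $Q_{r/4,S/4}$.
\end{proposition}

\begin{proof}
For at least one endpoint $\mu$ of $I$, the inequality $|u-\mu|\ge\omega/2$ holds
on at least half of $Q_{r,S}$. For $\ve\in(0,1]$, let $I_\ve\subset I$ be the
interval of length $\ve\omega$ with endpoint $\mu$, and put
\[
F(\ve):=\ve^{-\sigma}\,\frac{|b(I_\ve)|}{|b(I)|}.
\]
The function $F$ is continuous. By \eqref{adm} and \eqref{exponents},
$\Gamma^{-1}\ve^N\le F(\ve)\le\Gamma\ve^\sigma$, so $F(0+)=0$ and
$F(\ve_o)\ge\delta$. We may therefore fix $\ve\in(0,\ve_o]$ with $F(\ve)=\delta$.
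From $\delta\le\Gamma\ve^\sigma$ we get $\ve\ge2\eta$.

Define $v$ and $\tilde b$ by \eqref{scaling}, with $\ell=\ve\omega$ if $\mu=\min I$
and $\ell=-\ve\omega$ if $\mu=\max I$. The map $z\mapsto(z-\mu)/\ell$ sends $I$
onto $[0,1/\ve]$ and $I_\ve$ onto $[0,1]$. Hence $v$ satisfies \eqref{hyp}, with
$\tail(v_-;Q_1)\le\eta/\ve\le1$. Moreover,
\[
\tilde b(1)-\tilde b(0)=\frac{r^{sp}\,|b(I_\ve)|}{S\,(\ve\omega)^{p-1}}
=\frac{F(\ve)}{\delta}\,\ve^{\sigma+1-p}=\ve^{\sigma+1-p},
\]
which is \eqref{theta}. By Proposition \ref{prop:pos},
$|u-\mu|\ge\frac12\ve\omega\ge\eta\omega$ a.e.\ in $Q_{r/4,S/4}$.
\end{proof}

\section{H\"older regularity}

It remains to iterate Proposition \ref{prop:osc}.

\begin{proposition}\label{prop:decay}
Let $b(1)-b(-1)=2$, and let $u$ be a solution of \eqref{geneq} in $Q_1$ with
$|u|\le1$ in $Q_1$ and $\tail(u;Q_1)\le1$. Then
$\essosc_{Q_\varrho}u\le C\varrho^\alpha$ for all $\varrho\in(0,1]$, where $C$ and
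$\alpha\in(0,1)$ depend only on the data.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:decay}}

\noindent\textbf{Step 1: Choice of constants.}
Let $\lambda:=\min\{\frac14,16^{-1/(sp)}\}$. By dominated convergence,
\[
\Phi(\beta):=\int_{\RR^n\setminus B_1}\frac{\big((|z|/\lambda)^\beta-1\big)^{p-1}}{|z|^{n+sp}}\,dz
\longrightarrow0\qquad\text{as }\beta\downarrow0 .
\]
We can thus fix $\beta,r_0\in(0,1)$, depending only on the data, such that
\begin{equation}\label{choice}
\beta(p-1)\le\tfrac12sp,\qquad\lambda^\beta\ge1-\eta,\qquad
\Phi(\beta)+r_0^{sp}\le(\eta/2)^{p-1}.
\end{equation}
Put $r_j:=r_0\lambda^j$ and $\omega_j:=2\lambda^{\beta j}$. We shall construct
intervals $[-1,1]=I_0\supset I_1\supset\cdots$ with $|I_j|=\omega_j$ such that
\begin{equation}\label{induction}
u\in I_j\ \text{ a.e.\ in }Q_{r_j,S_j},\qquad\text{where }
S_j:=\delta\,r_j^{sp}\omega_j^{1-p}|b(I_j)| .
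\end{equation}
This holds for $j=0$, because $S_0\le2\delta\le1$. Note that the inclusion
$I_{j+1}\subset I_j$ implies
\begin{equation}\label{nested}
S_{j+1}\le\lambda^{sp-\beta(p-1)}S_j\le S_j/4 .
\end{equation}

\medskip\noindent\textbf{Step 2: The induction.}
Suppose that $I_0,\dots,I_j$ have been constructed. Let $-S_j<t<0$ and $|y|\ge r_j$.
Let $i$ be the largest index with $|y|<r_i$, or $i=0$ if there is none. Then
$i\le j$ and $r_i\le|y|/\lambda$. By \eqref{induction}, \eqref{nested} and the
bound $|u|\le1$ in $Q_1$, for almost all such $(y,t)$ we have
$\dist(u(y,t),I_i)\le|u(y,t)|\one_{\{|y|\ge1\}}$. Every point of $I_i$ is within
distance $\omega_i-\omega_j=\omega_j((r_i/r_j)^\beta-1)$ of $I_j$. Therefore
\[
\dist(u(y,t),I_j)\le\omega_j\bigg(\Big(\frac{|y|}{\lambda r_j}\Big)^\beta-1\bigg)
+|u(y,t)|\one_{\{|y|\ge1\}} .
\]
We now use $\tail(u;Q_1)\le1$, the inequality
$r_j^{sp}\le r_0^{sp}\omega_j^{p-1}$ and \eqref{choice} to get
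\[
\tail\big(\dist(u,I_j);Q_{r_j,S_j}\big)^{p-1}
\le2^{p-1}\big(\Phi(\beta)\,\omega_j^{p-1}+r_j^{sp}\big)\le(\eta\omega_j)^{p-1}.
\]
By Proposition \ref{prop:osc}, in $Q_{r_j/4,S_j/4}$ the function $u$ takes its
values in an interval $I'\subset I_j$ of length $(1-\eta)\omega_j\le\omega_{j+1}$.
Choose $I_{j+1}$ of length $\omega_{j+1}$ with $I'\subset I_{j+1}\subset I_j$.
Since $r_{j+1}\le r_j/4$ and \eqref{nested} holds, we obtain \eqref{induction} for
$j+1$.

\medskip\noindent\textbf{Step 3: Return to standard cylinders.}
By \eqref{adm}, $|b(I_j)|\ge2\Gamma^{-1}\lambda^{\beta Nj}$. As $\omega_j\le2$,
this gives $S_j\ge c\,\lambda^{(sp+\beta N)j}$. Define $\alpha\in(0,\beta)$ by
$\frac1\alpha=\frac1\beta+\frac N{sp}$. For a small $c_o>0$ depending only on the
data, the radii $\varrho_j:=c_o\lambda^{\beta j/\alpha}$ then satisfy
$Q_{\varrho_j}\subset Q_{r_j,S_j}$. Hence
\[
\essosc_{Q_{\varrho_j}}u\le\omega_j=2(\varrho_j/c_o)^\alpha .
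\]
The ratio $\varrho_j/\varrho_{j+1}$ is a constant, so the claim follows for
$\varrho\le c_o$. For $\varrho>c_o$ it follows from $|u|\le1$. \qed

\subsection{Proofs of Theorems \ref{general} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{general}]
Translate $z_o$ to the origin and apply \eqref{scaling} with $r=R$, $\mu=0$ and
$\ell=L$. The choice of $S$ gives $\tilde b(1)-\tilde b(-1)=2$, so \eqref{genest}
follows from Proposition \ref{prop:decay}.

Let $U\Subset\Omega_T$ be open. By Definition \ref{def:sol}, a single number $L$
bounds the sum of the supremum and the tail of $u$ on all sufficiently small
cylinders with vertex near $U$. With this $L$ and a fixed small $R$, estimate
\eqref{genest} holds at all these vertices. So, for small $\varrho$, the essential
oscillation of $u$ on $B_\varrho(x)\times(t-\varrho^{sp},t+\varrho^{sp})$ is
$O(\varrho^\alpha)$, uniformly in $(x,t)\in U$. The averages of $u$ over these sets
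then converge uniformly on $U$ to a locally H\"older continuous representative
of~$u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:power} with $q=p-1$, the function $b=J$ is admissible, with
$\Gamma$ and $N$ depending only on $p$. Theorem \ref{general} provides the
continuous representative. For the estimate we may assume $0<L<\infty$. Since
$J(L)-J(-L)=2L^{p-1}$, we have $S=R^{sp}$, and \eqref{genest} reads
\[
\essosc_{Q_r(z_o)}u\le CL\,(r/R)^\alpha\qquad\text{for }0<r\le R .
\]
Take $r=\max\{|x-x_o|,|t-t_o|^{1/(sp)}\}$. Both $(x,t)$ and $z_o$ lie in $\Omega_T$
and in the closure of $Q_r(z_o)$, so the estimate follows by continuity.
\end{proof}

\end{document}
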